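\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Es}{\mathbf E^{*}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\G}{\mathcal G}

\title{The power of two choices for $M/GI/\infty$ queues at every load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ infinite-server queues in parallel, fed by a Poisson stream of rate $N\lambda$ in which every customer joins the shortest of $d\ge2$ randomly sampled queues. The service time distribution is only required to have mean one and a nonzero absolutely continuous part. We prove that in steady state the difference between any queue and the average queue has exponential tails, uniformly in $N$ and $\lambda$. For $\lambda\geq1$ the longest queue has mean $\lambda+\log\log N/\log d+O(1)$, where the last term is again uniform in both parameters. The heavily loaded balls-into-bins theorem therefore remains true when the balls have general random lifetimes. If the service times have a density, we also identify the heavy-traffic limit of the imbalance and show that it does not depend on their distribution.
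\end{abstract}

\noindent\emph{MSC subject classifications.} Primary 60K25; secondary 60F05, 60C05.\\
\emph{Key words and phrases.} Infinite server, heavy traffic, load balancing, balanced allocations, insensitivity.

\section{Introduction}\label{sec:intro}

Heavy-traffic theory for general service times is most complete for the infinite-server queue. After the work of Iglehart \cite{Ig} on exponential service, the general case was treated by Borovkov \cite{Bor} and by Krichagina and Puhalskii \cite{KP}. Decreusefond and Moyal \cite{DM} and Reed and Talreja \cite{RT} went on to find Gaussian limits for the entire profile of residual service times and ages. These results show that a queue with offered load $\lambda$ fluctuates on the scale $\sqrt\lambda$. One reason for following the entire profile is to reach systems in which the flow of customers into service depends on the state, such as the many-server queue of \cite{KR}. The fluid equations of such systems are nonlinear, and their steady state is much harder to analyze.

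This paper concerns the steady state of a basic system of that kind. There are $N$ infinite-server queues, customers arrive at total rate $N\lambda$, and each of them joins the shortest of $d$ queues sampled at random. Service times are i.i.d.\ with mean one and distribution $F$. Write $X_j$ for the stationary number of customers in queue $j$ and $X_\av$ for the average of these numbers. If $d=1$, the $X_j$ are independent Poisson variables, and for large $\lambda$ the longest queue exceeds the average by order $\sqrt{\lambda\log N}$.

We show that a second choice removes the dependence on $\lambda$ altogether. Let $d\ge2$ and let $F$ be any distribution that is not singular. Theorem~\ref{thm:exp} states that
\begin{equation}\label{eq:main1}
\E\exp\bigl(c\,|X_j-X_\av|\bigr)\le C\qquad\text{for all }N\ge2,\ \lambda>0,
\end{equation}
and Theorem~\ref{thm:max} states that
\begin{equation}\label{eq:main2}
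\Bigl|\,\E\max_j X_j-\lambda-\frac{\log\log N}{\log d}\,\Bigr|\le C\qquad\text{for all }N\ge3,\ \lambda\ge1.
\end{equation}
The constants depend only on $F$ and $d$. No moment beyond the first and no regularity of the hazard rate is assumed. When $F$ has a density, Theorem~\ref{thm:ht} adds that for fixed $N$ the differences $X_j-X_1$ converge as $\lambda\to\infty$, without any scaling, to a limit that does not involve $F$.

The closest earlier results belong to the theory of balanced allocations. Azar et al.\ \cite{ABKU} found the term $\log\log N/\log d$ for $N$ balls placed in $N$ bins. Berenbrink et al.\ \cite{BCSV} proved that it describes the gap above the average for any number of balls, provided that no ball ever leaves; see also \cite{PTW,TW}. When balls do leave, the bounds of Cole et al.\ \cite{Cole} and V\"ocking \cite{Voc} carry an error proportional to the average load. Luczak and McDiarmid \cite{LM} analyze our model with exponential service times and fixed $\lambda$. Berenbrink et al.\ \cite{BFKN} treat a heavily loaded process in which deletions are made from randomly chosen bins, and so have no memory. Some hypothesis on the departures is necessary: Bansal and Kuszmaul \cite{BK} show that an oblivious adversary who controls the deletions can force a gap that grows like a power of the load. We know of no previous bound that is uniform in the load for a nonexponential $F$.

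A second body of related work uses mean-field limits. Mukherjee et al.\ \cite{MBLW} study infinite-server pools with exponential service and a number of choices that grows with $N$. For general service times, Bramson, Lu and Prabhakar \cite{BLP} approach single-server queues through an asymptotic independence hypothesis. Vasantam, Mukhopadhyay and Mazumdar \cite{VMM} derive the mean-field equations for pools of finite capacity, show that their fixed point is insensitive to $F$, and conjecture that it is globally stable. We do not settle that conjecture. Our estimates hold at finite $N$ and need neither independence nor a mean-field fixed point.

The difficulty with general service times is that departures echo past arrivals. A long queue is denied arrivals, so it later has few departures, which tends to keep it long. Our proof has three parts. First, a Lyapunov functional shows that on the fluid scale the arrival rate of a queue, after smoothing by the absolutely continuous part of $F$, is close to $\lambda$. Second, we observe that the remaining part of the echo is an average of past routing vectors, so it can at worst neutralize a fixed fraction of the present routing. It follows that a suitable norm of the imbalance decreases at a rate of order $\lambda$ whenever it exceeds the noise. This yields a pathwise inequality, from which \eqref{eq:main1} is immediate. Third, we run the induction over levels of \cite{ABKU}, starting it from a cruder tail bound as in \cite{TW}, with levels that follow the fluctuating average.

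Singular distributions are not covered, and in particular we leave open the case of deterministic service times. Also, one step uses compactness, so the constants are not explicit.

Section~\ref{sec:system} sets up the model and its system equations. Section~\ref{sec:stab} contains a deterministic stability theorem, and Section~\ref{sec:mart} contains the estimates on the noise. They lead to a fluid limit in Section~\ref{sec:fluid}, to the bounds \eqref{eq:main1} and \eqref{eq:main2} in Section~\ref{sec:uniform}, and to the heavy-traffic limit in Section~\ref{sec:ht}. Two supporting proofs are deferred to the Appendix.

\subsection{Technical background}

\subsubsection{Preliminaries}

For $y,y'\in\R^N$ we use the normalized quantities
\[
y_\av=\frac1N\sum_j y_j,\qquad \langle y,y'\rangle=\frac1N\sum_jy_jy_j',\qquad \|y\|_p^p=\frac1N\sum_j|y_j|^p,
\]
and $\|y\|_\infty=\max_j|y_j|$. Let $\bar F=1-F$. For a bounded function $z$ and an integrable function $g$ on $(0,\infty)$, put
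\[
(g*z)(t)=\int_0^\infty g(s)z(t-s)\,ds,\qquad (F*z)(t)=\int_{(0,\infty)}z(t-s)\,F(ds).
\]
The function $\bar F*z$ is Lipschitz, and
\begin{equation}\label{eq:deriv}
(\bar F*z)'=z-F*z\qquad\text{a.e.}
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on $F$ and $d$ and may change from line to line.

\subsubsection{Marked point processes}

We use the following standard facts \cite{Bre}. Let $\Pi$ be a marked point process with an absolutely continuous compensator $\Lambda$. Let $g$ be bounded and predictable, with $\int|g|\,d\Lambda$ bounded by a constant. Then $\int g\,d(\Pi-\Lambda)$ has mean zero and variance $\E\int g^2\,d\Lambda$, and
\begin{equation}\label{eq:expmart}
\E\exp\Bigl(\int g\,d\Pi-\int(e^g-1)\,d\Lambda\Bigr)\le1.
\end{equation}
In particular, let $Z$ count the points in a predictable set whose $\Lambda$-measure is at most a constant $\mu$. Taking $g=2$ on that set gives
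\begin{equation}\label{eq:poisson}
\E Z\le\mu,\qquad \P(Z\ge q)\le e^{-q}\quad\text{for }q\ge e^2\mu.
\end{equation}

\section{System equations}\label{sec:system}

We first describe the routing and then split each queue length into a convolution term and a noise term.

\subsection{The model}

Fix $N\ge2$, $d\ge2$ and $\lambda>0$. Customers arrive at the points of a Poisson process on $\R$ of rate $N\lambda$. Each carries a service time $S$ with distribution $F$ and a sample $I_1,\dots,I_d$ of labels that are uniform on $\{1,\dots,N\}$. All of these variables are independent. The customer joins the first queue in the sample that is shortest among those sampled, and leaves $S$ time units later.

\begin{assumption}\label{ass}
$F$ is a distribution on $(0,\infty)$ with mean one, and $F=\theta F_0+(1-\theta)F_1$, where $\theta\in(0,1]$, $F_1$ is a distribution and $F_0$ is a distribution with a density $f_0$.
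\end{assumption}

Let $X_j(t)$ be the number of customers in queue $j$, taken to be right-continuous. The total $NX_\av(t)$ is an $M/GI/\infty$ queue. It is Poisson with mean $N\lambda$, its departures form a Poisson process of rate $N\lambda$, and it is empty at arbitrarily early times. The last property defines $(X(t))_{t\in\R}$ as a stationary function of the input. Unless we say otherwise, the filtration records the arrival times, samples and service times of all customers who have arrived.

We write $\Es$ for expectation over one sample $I_1,\dots,I_d$ with everything else held fixed. Let $J=J(t)$ be the queue that this sample selects in the state $X(t-)$, and put
\[
a_j(t)=N\,\Es\mathbf 1_{\{J(t)=j\}},\qquad b_j=F*a_j .
\]
Thus $\lambda a_j(t)$ is the arrival intensity at queue $j$. For $y\in\R^N$ define
\[
\Psi(y)=y_\av-\Es\min_{l\le d}y_{I_l},
\]
and set $a_-=N^{1-d}$ and $a_+=N(1-(1-1/N)^d)$. Note that $a_-\le1/2$ and $3/2\le a_+\le d$.

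\begin{lemma}\label{lem:route}
The following hold for every $t$.
\begin{enumerate}
\item[(1)] $a_-\le a_j(t)\le a_+$ for all $j$, and $a_\av(t)=1$.
\item[(2)] For all $y\in\R^N$, we have $\langle a(t)-1,y\rangle=\Es y_J-y_\av\ge-\Psi(y)$ and $\Psi(y)\ge\frac12\|y-y_\av\|_1$.
\item[(3)] If at most $pN$ queues $i\ne j$ have $X_i(t-)\ge X_j(t-)$, then $a_j(t)\le a_-+d^2p$. If at most $pN$ queues $i\ne j$ have $X_i(t-)\le X_j(t-)$, then $a_j(t)\ge a_+-d^2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{Queue length process}

Let $\Pi_j$ be the point process of the pairs $(u,S)$, consisting of arrival time and service time, of the customers who join queue $j$. Its compensator is $\lambda a_j(u)\,du\,F(dS)$. For a Borel set $B\subset\R\times(0,\infty)$ with $|B|:=\iint_Bdu\,F(dS)<\infty$, put
\[
M_j(B)=\Pi_j(B)-\lambda\iint_B a_j(u)\,du\,F(dS).
\]
For $r\ge0$, let $A_j(r)$ and $D_j(r)$ be the numbers of arrivals to and departures from queue $j$ during $(-r/\lambda,0]$. The relevant sets are
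\[
B^X=\{u\le0<u+S\},\quad B^A_r=\{-r/\lambda<u\le0\},\quad B^D_r=\{-r/\lambda<u+S\le0\}.
\]
The next proposition plays the role that the semimartingale decompositions play in \cite{RT}.

\begin{proposition}\label{prop:system}
We have $|B^X|=1$, $\lambda|B^A_r|=\lambda|B^D_r|=r$, and
\begin{gather*}
X_j(0)=\lambda(\bar F*a_j)(0)+M_j(B^X),\\
A_j(r)=\lambda\int_{-r/\lambda}^0a_j+M_j(B^A_r),\qquad D_j(r)=\lambda\int_{-r/\lambda}^0b_j+M_j(B^D_r).
\end{gather*}
\end{proposition}

\begin{proof}
The three counts are $\Pi_j(B^X)$, $\Pi_j(B^A_r)$ and $\Pi_j(B^D_r)$. The masses and the compensators follow from Fubini's theorem.
\end{proof}

\section{Stability result}\label{sec:stab}

The theorem of this section says that a convolution equation with gradient feedback has no nonzero solution that is bounded on the whole past. Its proof uses a Lyapunov functional of the type introduced by Levin and Nohel for Volterra equations; see \cite{GLS}.

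\begin{theorem}\label{thm:stab}
Let $H$ be a separable Hilbert space, let $z:(-\infty,0]\to H$ be bounded and measurable, and put $x=\bar F*z$. Suppose that there is a Lipschitz function $\psi\ge0$ such that
\[
\psi=-\langle z,x\rangle\qquad\text{and}\qquad\psi'=-\langle z,x'\rangle\qquad\text{a.e.}
\]
Then $z=0$ a.e.
\end{theorem}

\begin{proof}
The function $V=\psi+\frac12\bar F*\|z\|^2$ is nonnegative, bounded and Lipschitz. By \eqref{eq:deriv}, for a.e.\ $t$,
\[
V'(t)=\Bigl(-\langle z,z-F*z\rangle+\tfrac12\|z\|^2-\tfrac12F*\|z\|^2\Bigr)(t)
=-\frac12\int\|z(t)-z(t-s)\|^2\,F(ds).
\]
Let $\Sigma$ be the set of $s\in\R$ for which $t\mapsto\|z(t)-z(t-s)\|$ is square integrable near $-\infty$. It is a measurable additive subgroup of $\R$, and $F(\Sigma)=1$ because $V$ is bounded. By Assumption~\ref{ass}, $\Sigma$ has positive Lebesgue measure, so $\Sigma=\R$ by Steinhaus's theorem. In particular, for every $s$,
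\[
\int_{t-1}^t\|z(u)-z(u-s)\|^2\,du\to0\qquad\text{as }t\to-\infty .
\]
Since $\bar F$ is a probability density, Jensen's inequality and dominated convergence give $\int_{t-1}^t\|x-z\|^2\to0$. As $\langle z,x\rangle\le0$, we have $\|z\|\le\|x-z\|$, and so $\int_{t-1}^t\|z\|^2\to0$. It follows that $\int_{t-1}^tV\to0$ as $t\to-\infty$. A nonnegative, nonincreasing function with this property vanishes identically. Hence $\bar F*\|z\|^2=0$, and $z=0$ a.e.
\end{proof}

\section{Martingale results}\label{sec:mart}

We summarize all of the noise that has acted on queue $j$ by one random variable. Let $\mathcal B$ consist of $B^X$ and the sets $B^A_n$ and $B^D_n$, $n=1,2,\dots$. For a parameter $\kappa\in(0,1)$, define
\[
\xi_j=\max\Bigl\{1,\ \sup_{B\in\mathcal B}\bigl(|M_j(B)|-\kappa\lambda|B|\bigr)\Bigr\}.
\]
These variables are dependent, but their exponential moments can be bounded as if they were not.

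\begin{proposition}\label{prop:xi}
Let $c_1=\kappa/(2d)$. There is a constant $C_1$, depending only on $\kappa$ and $d$, such that for every $U\subset\{1,\dots,N\}$,
\[
\E\exp\Bigl(c_1\sum_{j\in U}\xi_j\Bigr)\le C_1^{|U|}.
\]
\end{proposition}

\begin{proof}
Put $L_j^\pm(B)=\exp(\pm c_1M_j(B)-dc_1^2\lambda|B|)$. Recall that $a_j\le d$ and that $e^v-1-v\le v^2$ for $|v|\le1$. Hence \eqref{eq:expmart} shows that any product of such factors with distinct indices $j$ has mean at most one. Since $c_1\kappa=2dc_1^2$,
\[
e^{c_1\xi_j}\le e^{c_1}+\sum_{B\in\mathcal B}\bigl(L_j^+(B)+L_j^-(B)\bigr)e^{-dc_1^2\lambda|B|}.
\]
Multiply over $j\in U$, expand the product and take expectations. The claim follows with $C_1=e^{c_1}+2+4\sum_{n\ge1}e^{-dc_1^2n}$.
\end{proof}

We next compare $X_j$ with the Lipschitz path that agrees with it at time zero,
\[
Y_j(s)=X_j(0)-\lambda\int_s^0(a_j-b_j),\qquad s\le0 .
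\]
Put $d_*=2d+4$.

\begin{lemma}\label{lem:path}
For $r\ge0$ and $s\le0$,
\begin{gather}
\Bigl|A_j(r)-\lambda\int_{-r/\lambda}^0a_j\Bigr|\le(d+2)\xi_j+\kappa r,\label{eq:A}\\
|X_j(s)-Y_j(s)|\le d_*\xi_j+2\kappa\lambda|s|,\label{eq:XY}\\
|Y_j(s)-\lambda(\bar F*a_j)(s)|\le\xi_j+\kappa\lambda.\label{eq:YF}
\end{gather}
\end{lemma}

\begin{proof}
For integer $r$, the left side of \eqref{eq:A} is at most $\xi_j+\kappa r$. Between integers, $A_j$ is monotone and the integral term changes by at most $d$, which costs at most $d+1\le(d+1)\xi_j$. This proves \eqref{eq:A}, and the same bound holds for $D_j$ and $b_j$. Adding the two bounds gives \eqref{eq:XY}, since $X_j(0)-X_j(-r/\lambda)=A_j(r)-D_j(r)$. Finally, \eqref{eq:deriv} and Proposition~\ref{prop:system} show that $Y_j(s)-\lambda(\bar F*a_j)(s)=M_j(B^X)$ for all $s\le0$.
\end{proof}

\section{Fluid limits}\label{sec:fluid}

We now show that the smoothed arrival rate at a queue is close to $\lambda$ as soon as the noise is small on the fluid scale. The result is deterministic and uniform in $N$. Given $\eta,T>0$, call queue $j$ \emph{accurate at time $t$} if
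\[
|X_j(s)/\lambda-(\bar F*a_j)(s)|\le\eta\qquad\text{for all }s\in[t-T,t].
\]

\begin{theorem}\label{thm:fluid}
For every $\varepsilon>0$ there are $\eta>0$ and $T<\infty$, depending only on $F$, $d$ and $\varepsilon$, with the following property. For every $N$, $\lambda$, $t$ and sample path, if at least $(1-\eta)N$ queues are accurate at time $t$, then every accurate queue satisfies
\[
|(f_0*a_j)(t)-1|\le\varepsilon .
\]
\end{theorem}

\begin{proof}
Suppose not. Then there is a sequence of systems and sample paths, with $\eta_n\to0$, $T_n\to\infty$ and $t=0$, each containing an accurate queue $j_n$ that violates the conclusion. Put $z_j=a_j-1$ and $x_j=\bar F*z_j=\bar F*a_j-1$.

Let $\mathbb A$ be the set of measurable functions $z:(-\infty,0]\to[-1,d-1]$ with the weak-$*$ topology. It is compact and metrizable. The functions $\bar F*z$ are uniformly Lipschitz, so $z\mapsto\bar F*z$ is continuous from $\mathbb A$ to the topology of locally uniform convergence. Along a subsequence, the empirical measure of $z_1,\dots,z_N$ converges to a law $\nu$ on $\mathbb A$, the function $z_{j_n}$ converges to some $z_*$, and the numbers $a_\pm$ converge. We denote the limits of the latter by $a_\pm$ as well.

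\emph{The typical queue.} Let $s\in[-T_n,0]$ be a continuity point of $X$. If all sampled queues are accurate, then $x_J(s)\le\min_lx_{I_l}(s)+2\eta_n$. The opposite event has probability at most $d\eta_n$, and on it the two terms differ by at most $d$. Together with Lemma~\ref{lem:route}(2), this gives
\begin{align*}
\langle z(s),x(s)\rangle&\le-\Psi(x(s))+(2+d^2)\eta_n,\\
\langle z(s),x(s+h)\rangle&\ge-\Psi(x(s+h))\qquad\text{whenever }s+h\le0 .
\end{align*}
Integrate these inequalities over a bounded interval of values of $s$. Each term is then the integral of a bounded continuous function against the empirical measure or against its $d$-fold product, and so we may pass to the limit.

Let $H=L^2(\nu)$, and regard the coordinate process $z(s)$ and $x(s)=(\bar F*z)(s)$ as elements of $H$. Let $\psi(s)\ge0$ be the mean of $x(s)$ minus the mean of the minimum of $d$ independent copies of $x(s)$. The function $\psi$ is Lipschitz. We have shown that, for a.e.\ $s$, the function
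\[
h\mapsto\psi(s+h)+\langle z(s),x(s+h)\rangle_H
\]
vanishes at $h=0$ and is nonnegative at rational $h$. By continuity it is nonnegative for all $h$. Its derivative at $h=0$ therefore vanishes whenever it exists, so $\psi'=-\langle z,x'\rangle_H$ a.e. Theorem~\ref{thm:stab} now shows that $\nu$ is the point mass at $0$.

\emph{The queue $j_n$.} Let $x_*=\bar F*z_*$, and consider a compact interval on which $x_*>0$. Since $\nu$ is the point mass at $0$, all but $o(N)$ of the other queues are accurate and are shorter than queue $j_n$ throughout this interval. By Lemma~\ref{lem:route}(1) and (3), $z_*=a_--1$ a.e.\ on $\{x_*>0\}$. In the same way, $z_*=a_+-1$ a.e.\ on $\{x_*<0\}$. Also, $x_*'=0$ a.e.\ on $\{x_*=0\}$. Thus the hypotheses of Theorem~\ref{thm:stab} hold with $H=\R$ and
\[
\psi=(1-a_-)x_*^++(a_+-1)x_*^- .
\]
Hence $z_*=0$, and $(f_0*z_{j_n})(0)\to0$. This contradicts the choice of $j_n$.
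\end{proof}

\section{Bounds that are uniform in the load}\label{sec:uniform}

This section contains our main results. Section~\ref{sec:single} treats a single queue, and Section~\ref{sec:longest} treats the longest one.

\subsection{A single queue}\label{sec:single}

The following deterministic statement is the core of the paper.

\begin{proposition}\label{prop:core}
There are $\eta,\kappa\in(0,1)$ and $R<\infty$, depending only on $F$ and $d$, for which the following holds. Suppose that $1\le w\le\kappa\lambda$ and that $\G=\{j:\xi_j\le w\}$ has at least $(1-\eta)N$ elements. Then
\begin{enumerate}
\item[(1)] $|X_i(0)-X_j(0)|\le Rw$ for all $i,j\in\G$;
\item[(2)] every queue in $\G$ receives a customer during $(-Rw/\lambda,0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin by fixing the constants. Let
\[
K^2=\frac{32d^2}{\theta},\qquad L=\frac{16K^2}{\theta},\qquad R=\frac{8Ld_*}{\theta},\qquad T_0=1+\frac{16K(d+4)}{\theta}.
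\]
Take $\eta$ and $T$ from Theorem~\ref{thm:fluid} with $\varepsilon=1/8$. Decreasing $\eta$ keeps that theorem valid, so we may assume that $\eta\le\theta/(16d^2)$. Finally, let
\[
\kappa=\min\Bigl\{\frac{\theta}{32L},\ \frac1R,\ \frac{\eta}{d_*+2+2T+2T_0}\Bigr\}.
\]
By \eqref{eq:XY} and \eqref{eq:YF}, every queue in $\G$ is accurate at every time in $[-T_0,0]$. Hence, on that interval,
\begin{equation}\label{eq:b}
b_j=\theta f_0*a_j+(1-\theta)F_1*a_j,\qquad |f_0*a_j-1|\le\tfrac18\quad\text{for }j\in\G .
\end{equation}

Let $Y_\G$ be the average of $Y_j$ over $j\in\G$. Put $y_j=Y_j-Y_\G$ for $j\in\G$ and $y_j=0$ otherwise, so that $y_\av=0$. Since $\sum_j(a_j-b_j)=0$ and $|a_j-b_j|\le d$,
\begin{equation}\label{eq:center}
|Y_\G'|\le2d\eta\lambda\le\theta\lambda/16 .
\end{equation}
Let $m(s)=d_*w+2\kappa\lambda|s|$. By \eqref{eq:XY}, $|X_j-Y_j|\le m$ for $j\in\G$. We will show that the norm
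\[
\mathcal N=\max\{\|y\|_\infty,\ K\|y\|_2\}
\]
satisfies
\begin{equation}\label{eq:norm}
\mathcal N'\le-\theta\lambda/8\qquad\text{a.e.\ on }\{s\in[-T_0,0]:\mathcal N(s)\ge Lm(s)\}.
\end{equation}
Now $\mathcal N$ is the maximum of the Lipschitz functions $K\|y\|_2$ and $\pm y_j$, $j\in\G$. At almost every time, its derivative equals that of any function which attains the maximum. There are two cases.

\emph{Case 1: $\mathcal N=K\|y\|_2$.} We have $\frac12(\|y\|_2^2)'=\lambda\langle y,a-b\rangle$. The vector $F_1*a$ is an average of past values of $a$, so \eqref{eq:b} and Lemma~\ref{lem:route}(2) give
\[
\langle y,b\rangle\ge-\tfrac\theta8\|y\|_1-(1-\theta)\Psi(y).
\]
Next, $\langle y,a\rangle=\Es y_J$. If the whole sample lies in $\G$, then $y_J\le\min_ly_{I_l}+2m$. In any case, $y_J-\min_ly_{I_l}\le\sum_l|y_{I_l}|$. Since $y$ vanishes off $\G$ and the labels are independent, the contribution of this sum on the event that some label lies outside $\G$ is at most $d^2\eta\|y\|_1$. Therefore
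\[
\langle y,a\rangle\le-\Psi(y)+2m+\tfrac\theta{16}\|y\|_1 .
\]
Combining the last two displays with $\Psi(y)\ge\frac12\|y\|_1$, we obtain
\[
\langle y,a-b\rangle\le-\tfrac\theta4\|y\|_1+2m .
\]
In the present case $\|y\|_1\ge\|y\|_2^2/\|y\|_\infty\ge\|y\|_2/K$. Hence, when $\mathcal N\ge Lm$,
\[
(K\|y\|_2)'\le\lambda\Bigl(-\frac\theta4+\frac{2K^2m}{\mathcal N}\Bigr)\le-\frac{\theta\lambda}8 .
\]

\emph{Case 2: $\mathcal N=|y_j|$ with $j\in\G$.} Suppose first that $y_j>0$. A queue $i\in\G$ with $X_i\ge X_j$ has $y_i\ge y_j-2m\ge y_j/2$, because $L\ge4$. Since $y_j\ge K\|y\|_2$, Chebyshev's inequality shows that there are at most $4N/K^2$ such queues. Lemma~\ref{lem:route}(3) then gives
\[
a_j\le a_-+d^2(\eta+4/K^2)\le a_-+\tfrac3{16}\theta .
\]
By \eqref{eq:b} and Lemma~\ref{lem:route}(1), $b_j\ge\frac78\theta+(1-\theta)a_-$. As $a_-\le\frac12$, we get $a_j-b_j\le-\frac3{16}\theta$, and \eqref{eq:center} yields $y_j'\le-\theta\lambda/8$.

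If $y_j<0$, the same argument gives $a_j\ge a_+-\frac3{16}\theta$ and $b_j\le\frac98\theta+(1-\theta)a_+$. As $a_+\ge\frac32$, we get $y_j'\ge\theta\lambda/8$. This proves \eqref{eq:norm}.

Since $2L\kappa\le\theta/16$, it follows from \eqref{eq:norm} that $\mathcal N-Lm$ decreases at rate at least $\theta\lambda/16$ whenever it is positive. By \eqref{eq:YF} and $0\le\bar F*a_j\le d$, we have $\mathcal N(-T_0)\le K(d+4)\lambda$. The choice of $T_0$ therefore ensures that
\begin{equation}\label{eq:yb}
|y_j(s)|\le Lm(s)\qquad\text{for }j\in\G,\ s\in[-1,0].
\end{equation}
Part (1) is the case $s=0$, because $Y(0)=X(0)$ and $2Ld_*\le R$.

For part (2), let $r=Rw$, so that $r\le\lambda$. Using $b_j\ge\frac78\theta$, \eqref{eq:center} and \eqref{eq:yb}, we find that
\[
\lambda\int_{-r/\lambda}^0a_j=\lambda\int_{-r/\lambda}^0b_j+Y_j(0)-Y_j(-r/\lambda)\ge\tfrac34\theta r-2Ld_*w .
\]
By \eqref{eq:A}, $A_j(r)\ge\frac12\theta r-3Ld_*w=Ld_*w>0$.
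\end{proof}

For the rest of Section~\ref{sec:uniform}, the constants $\eta,\kappa,R$ are those of Proposition~\ref{prop:core}, and $c_1,C_1$ are the corresponding constants of Proposition~\ref{prop:xi}. We can now prove our first main result.

\begin{theorem}\label{thm:exp}
Under Assumption~\ref{ass}, for all $N\ge2$, $\lambda>0$ and $j$,
\begin{equation}\label{eq:pathwise}
|X_j(0)-X_\av(0)|\le C(\xi_j+\xi_\av)\qquad\text{a.s.}
\end{equation}
Consequently,
\begin{gather}
\E\exp\bigl(c\,|X_j(0)-X_\av(0)|\bigr)\le C,\label{eq:exp}\\
\P\bigl(\|X(0)-X_\av(0)\|_1>C\bigr)\le e^{-N}.\label{eq:l1}
\end{gather}
\end{theorem}

\begin{proof}
Choose $i$ with $\xi_i\le\xi_\av$. Given $j$, put $w=\max\{\xi_j,\xi_\av/\eta\}$. By Markov's inequality, the set $\G$ has at least $(1-\eta)N$ elements, and it contains $i$ and $j$. If $w\le\kappa\lambda$, Proposition~\ref{prop:core} gives $|X_j(0)-X_i(0)|\le Rw$. If $w>\kappa\lambda$, then \eqref{eq:YF} shows that both $X_i(0)$ and $X_j(0)$ lie between $0$ and $(d+1)\lambda+w\le Cw$. In either case,
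\[
|X_j(0)-X_i(0)|\le C(\xi_j+\xi_\av).
\]
Averaging over $j$ gives $|X_\av(0)-X_i(0)|\le C\xi_\av$, and \eqref{eq:pathwise} follows.

By Proposition~\ref{prop:xi} and Jensen's inequality, both $\E e^{c_1\xi_j}$ and $\E e^{c_1\xi_\av}$ are at most $C_1$. This gives \eqref{eq:exp}. The same proposition gives $\P(\xi_\av>v)\le(C_1e^{-c_1v})^N$, which implies \eqref{eq:l1}.
\end{proof}

\subsection{The longest queue}\label{sec:longest}

Let
\[
G=\max_jX_j(0)-X_\av(0)
\]
be the gap. The bound \eqref{eq:exp} gives $\E G^2\le C(\log N)^2$. To improve on this, fix an integer $k_0\ge1$ and define the levels and tail fractions
\[
\ell_k(t)=\Bigl\lceil X_\av(t)+\frac{k}{\log N}\Bigr\rceil+k+k_0,\qquad
\sigma_k(t)=\frac1N\#\{j:X_j(t)\ge\ell_k(t)\},\qquad k\ge0 .
\]
The term $k/\log N$ absorbs the motion of the average, so that no level is lost when passing from $k$ to $k+1$.

\begin{lemma}\label{lem:step}
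There are constants $\beta_*>0$, $C_2$ and $N_0$, depending only on $F$ and $d$, with the following property. Let $N\ge N_0$, $k\ge0$, $N^{-3/4}\le\beta\le\beta_*$ and $\mu=C_2N\beta^d\log(1/\beta)$. Then there are nonnegative integer random variables $Z$ and $Z'$, each satisfying \eqref{eq:poisson}, such that
\[
\P\bigl(N\sigma_{k+1}(0)>Z+Z'\bigr)\le N^2\,\P\bigl(\sigma_k(0)>\beta\bigr)+e^{-N^{1/3}} .
\]
\end{lemma}

\begin{proof}
Take $\beta_*=\min\{1/C_1,\eta/e^2\}$ and $w=c_1^{-1}(d+1)\log(1/\beta)$, so that $1\le w\le C\log N$. Let $Z'$ be the number of queues with $\xi_j>w$. By Proposition~\ref{prop:xi}, any given $q$ queues all have $\xi_j>w$ with probability at most $\beta^{dq}$. A union bound shows that $Z'$ satisfies \eqref{eq:poisson} with $N\beta^d$ in place of $\mu$. In particular, $\P(Z'>\eta N)\le e^{-\eta N}$.

Call a customer who arrives at time $u$ \emph{high} if the queue it joins already holds at least $\ell_k(u-)$ customers. This happens exactly when all $d$ sampled queues do, so high customers arrive with intensity $N\lambda\sigma_k(u-)^d$. Suppose that $X_j(0)\ge\ell_{k+1}(0)$, and that a customer joined queue $j$ at a time $u\le0$ and found at least $X_j(0)-1$ others there. By the definition of the levels, this customer is high provided that
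\begin{equation}\label{eq:slow}
X_\av(u-)\le X_\av(0)+1/\log N .
\end{equation}

\emph{Case 1: $w\le\kappa\lambda$.} Let $Z$ count the high customers who arrive at times $u\in(-Rw/\lambda,0]$ with $\sigma_k(u-)\le\beta$. The compensator of $Z$ is at most $NRw\beta^d$. By stationarity, the probability that some customer arrives in this window while $\sigma_k(u-)>\beta$ is at most $NRw\,\P(\sigma_k(0)>\beta)$.

The arrivals to and the departures from the whole system are both Poisson processes, each with at most $CN\log N$ expected points in the window. The maximal form of Bernstein's inequality shows that, for large $N$, \eqref{eq:slow} holds throughout the window except with probability $e^{-\sqrt N}$.

Off these events and $\{Z'>\eta N\}$, Proposition~\ref{prop:core}(2) shows that each queue with $\xi_j\le w$ has an arrival in the window. The last such arrival finds at least $X_j(0)-1$ customers. If $X_j(0)\ge\ell_{k+1}(0)$, it is therefore counted by $Z$. Hence $N\sigma_{k+1}(0)\le Z+Z'$.

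\emph{Case 2: $w>\kappa\lambda$.} Now $\lambda\le C\log N$. Let $Z$ count the customers present at time $0$ who are high and who arrived at times $u$ with $\sigma_k(u-)\le\beta$. Its compensator is at most
\[
N\lambda\beta^d\int_0^\infty\bar F\le Nw\beta^d/\kappa .
\]
Since $NX_\av(t)$ is Poisson with mean $N\lambda$, for large $N$ we have
\[
\P\bigl(|X_\av(t)-\lambda|>1/(2\log N)\bigr)\le e^{-\sqrt N}.
\]
Consider the customers present at time $0$ who arrived when either $\sigma_k(u-)>\beta$ or $X_\av(u-)>\lambda+1/(2\log N)$. Their expected number is at most $N\lambda(\P(\sigma_k(0)>\beta)+e^{-\sqrt N})$.

Suppose that there is no such customer and that $X_\av(0)\ge\lambda-1/(2\log N)$. Then \eqref{eq:slow} holds for every customer present. In a queue with $X_j(0)\ge\ell_{k+1}(0)$, the youngest customer present found the other $X_j(0)-1$ there on arrival, and so is counted by $Z$. Hence $N\sigma_{k+1}(0)\le Z$.

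In both cases the compensator of $Z$ is at most $\mu$ if $C_2$ is large, and the exceptional probabilities add up to at most the stated bound if $N_0$ is large.
\end{proof}

The matching lower bound adapts the argument of \cite{ABKU}.

\begin{proposition}\label{prop:lower}
For $N\ge3$ and $\lambda\ge1$,
\[
\P\Bigl(G<\frac{\log\log N}{\log d}-C\Bigr)\le CN^{-1/3}.
\]
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

Our second main result is the following.

\begin{theorem}\label{thm:max}
Under Assumption~\ref{ass}, for all $N\ge3$, $\lambda>0$ and $k\ge0$,
\begin{gather}
\P\bigl(X_j(0)-X_\av(0)\ge k\bigr)\le C\exp(-c\,d^{\,k})+CN^{-1/3},\label{eq:tail}\\
\P\Bigl(G>\frac{\log\log N}{\log d}+C\Bigr)\le CN^{-1/3}.\label{eq:upper}
\end{gather}
If in addition $\lambda\ge1$, then
\begin{equation}\label{eq:mean}
\Bigl|\,\E\max_jX_j(0)-\lambda-\frac{\log\log N}{\log d}\,\Bigr|\le C .
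\end{equation}
\end{theorem}

\begin{proof}
For bounded $N$ everything follows from Theorem~\ref{thm:exp}, so we may assume that $N$ is larger than any constant chosen below. Let $C_3=2e^2C_2$, where we may take $C_2\ge1$. Choose $\alpha\ge1$ with $\alpha\ge\log(3\alpha C_3d)$ and $e^{-3\alpha}\le\beta_*$, and put
\[
\beta_k=\max\bigl\{e^{-\alpha(d^k+k+2)},\ N^{-3/4}\bigr\}.
\]
We claim that
\begin{equation}\label{eq:rec}
\beta_{k+1}\ge C_3\,\beta_k^d\log(1/\beta_k).
\end{equation}
If $\beta_k=N^{-3/4}$, this holds because $N$ is large. Otherwise, write $L_k=\alpha(d^k+k+2)$. Then
\[
dL_k-L_{k+1}\ge\alpha(k+1)\ge\log(3\alpha C_3d^k)\ge\log(C_3L_k),
\]
which gives \eqref{eq:rec}.

Let $\gamma_k=\P(\sigma_k(0)>\beta_k)$. Since $\sigma_0(0)\le\|X(0)-X_\av(0)\|_1/k_0$, the bound \eqref{eq:l1} allows us to choose $k_0$ so that $\gamma_0\le e^{-N}$. Apply Lemma~\ref{lem:step} with $\beta=\beta_k$. By \eqref{eq:rec}, $N\beta_{k+1}/2\ge e^2\mu$, and also $N\beta_{k+1}\ge N^{1/4}$. Therefore
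\[
\gamma_{k+1}\le N^2\gamma_k+e^{-N^{1/3}}+2e^{-N^{1/4}/2}.
\]
Let $k_*=\lceil\log\log N/\log d\rceil$. For large $N$, it follows that $\gamma_k\le N^{-3}$ for all $k\le k_*$.

Now $\beta_{k_*}=N^{-3/4}$. We apply Lemma~\ref{lem:step} once more, this time using the bound on the means of $Z$ and $Z'$:
\[
\P\bigl(\sigma_{k_*+1}(0)>0\bigr)\le2C_2N^{1-3d/4}\log N+N^{-1}+e^{-N^{1/3}}\le N^{-1/3}.
\]
Since $\ell_k(0)\le X_\av(0)+k+k_0+2$ for $k\le k_*+1$, this proves \eqref{eq:upper}.

For $k\le k_*$, symmetry gives $\P(X_j(0)\ge\ell_k(0))=\E\sigma_k(0)\le\beta_k+\gamma_k$. Together with the last display, this proves \eqref{eq:tail}.

Finally, $\E\max_jX_j(0)=\lambda+\E G$. The upper bound in \eqref{eq:mean} follows from \eqref{eq:upper}, the estimate $\E G^2\le C(\log N)^2$ and the Cauchy--Schwarz inequality. The lower bound follows from Proposition~\ref{prop:lower}, since $G\ge0$.
\end{proof}

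\section{Heavy-traffic limits}\label{sec:ht}

We now fix $N$ and let $\lambda\to\infty$. The aggregate system is a single $M/GI/\infty$ queue, whose Gaussian fluctuations are the subject of \cite{DM,RT}. By Theorem~\ref{thm:exp}, the $N$ variables $(X_j(0)-\lambda)/\sqrt\lambda$ converge jointly to copies of one and the same normal variable, with variance $1/N$. It remains to describe the unscaled differences
\[
\Delta(t)=(X_j(t)-X_1(t))_{j\le N}.
\]

Consider the following Markov chain on $\mathbb Z^N$, in which states that differ by a constant vector are identified. At rate $N$, the smallest of $d$ sampled coordinates increases by one, with ties broken as before. Each coordinate decreases by one at rate one. This chain is irreducible and does not involve $F$.

\begin{theorem}\label{thm:ht}
Suppose that $F$ has mean one and a density $f$, and fix $N\ge2$. Then the above chain has a unique stationary law $\pi$, and
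\[
\Bigl(\Delta(0),\ \sqrt{N/\lambda}\,(X_\av(0)-\lambda)\Bigr)\Rightarrow(\Delta_\infty,\zeta)\qquad\text{as }\lambda\to\infty,
\]
where $\Delta_\infty$ has law $\pi$ and $\zeta$ is an independent standard normal variable.
\end{theorem}

\begin{proof}
Let $\mathcal H$ be generated by the arrival times, samples and departure times up to time $0$. Given $\mathcal H$, the remaining service times are independent, and a customer of age $u$ leaves during $(0,r/\lambda]$ with probability
\[
p_r(u)=\frac{F(u+r/\lambda)-F(u)}{\bar F(u)} .
\]
Let $\Lambda_j(r)$ be the sum of these probabilities over the customers in queue $j$. The function $\varphi_\lambda=\lambda\bar Fp_r$ converges to $rf$ in $L^1(0,\infty)$. Writing $\Lambda_j(r)$ as an integral against $\Pi_j$, we see that it equals $(\varphi_\lambda*a_j)(0)$ plus a centered term with variance at most $d\int\varphi_\lambda p_r$. This integral tends to zero, because $p_r\le1$ and $p_r\to0$ pointwise on $\{\bar F>0\}$. The same quantity bounds the expected sum of the squares of the probabilities.

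Next, apply Theorem~\ref{thm:fluid} with $f_0=f$ and an arbitrary $\varepsilon$. By Lemma~\ref{lem:path} and Proposition~\ref{prop:xi}, used with a sufficiently small $\kappa$, all $N$ queues are accurate at time $0$ with probability tending to one. Hence $(f*a_j)(0)\to1$, and so $\Lambda_j(r)\to r$, in probability for every $r$.

By the Poisson limit theorem for sums of sparse independent point processes, the conditional law given $\mathcal H$ of the departure processes of these customers, on the time scale $1/\lambda$, converges in probability to that of $N$ independent unit-rate Poisson processes. Later arrivals are independent of them. The expected number of later arrivals who also leave by time $r/\lambda$ is at most $NrF(r/\lambda)\to0$. It follows that the conditional law of $\Delta(r/\lambda)$ given $\mathcal H$ is asymptotically the time-$r$ law of the chain started from $\Delta(0)$. Over the same period, the second coordinate in the statement changes by $o(1)$ in probability.

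The pair in the statement is tight by \eqref{eq:exp}, and its second coordinate is a standardized Poisson variable. Let $(\Delta_\infty,\zeta)$ be a limit point. By stationarity and the previous paragraph, its law is unchanged when the chain is run on $\Delta_\infty$ with $\zeta$ held fixed. Thus the conditional law of $\Delta_\infty$ given $\zeta$ is stationary for the chain. An irreducible chain has at most one stationary law, and the theorem follows.
\end{proof}

\section*{Appendix}

We give here the two proofs that were postponed.

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Queue $j$ is joined if all $d$ labels equal $j$, and it can be joined only if some label equals $j$. This proves (1).

The identity in (2) is the definition of $a$, and the inequality that follows it holds because $y_J\ge\min_ly_{I_l}$. Moreover,
\[
\Psi(y)\ge y_\av-\Es\min(y_{I_1},y_{I_2})=\tfrac12\Es|y_{I_1}-y_{I_2}|\ge\tfrac12\|y-y_\av\|_1 .
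\]

For the first claim in (3), let $U$ be the set of queues $i\ne j$ with $X_i(t-)\ge X_j(t-)$. If $j$ is joined and not all labels equal $j$, then one label equals $j$ and another lies in $U$. This has probability at most $d^2p/N$. For the second claim, if $j$ is sampled but not joined, then another label belongs to a queue $i\neq j$ with $X_i(t-)\le X_j(t-)$, and the same bound applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We may assume that $N$ is large. Choose $r\le1/8$ with $\bar F(r)\ge1/2$, and put $t_1=r/\lambda\le r$. By stationarity, it suffices to bound the gap at time $t_1$.

For $s\in[0,t_1]$, let $P_j(s)$ be the number of customers in queue $j$ at time $s$ who will still be there at time $t_1$. Since the filtration records service times, this process is adapted. It is also nondecreasing.

Let $\ell=\lceil X_\av(0)-C\rceil$. By \eqref{eq:l1} and Markov's inequality, we can choose $C$ so that at least $3N/4$ queues have $X_j(0)\ge\ell$, except with probability $e^{-N}$. The numbers of arrivals and of departures during $(0,t_1]$ are Poisson with mean $Nr$, so both are at most $N/4$ except with probability $Ce^{-cN}$. Off these events, $X_\av(t_1)\le X_\av(0)+1$, and at least $N/2$ queues have $P_j(0)\ge\ell$.

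Split $(0,t_1)$ into consecutive intervals of lengths $2^{-k-1}t_1$, $k=0,1,\dots$. Let $U_k$ be the set of queues with $P_j\ge\ell+k$ at the start of interval $k$. Define
\[
\rho_0=\tfrac12,\qquad\rho_{k+1}=2^{-k-3}r(\rho_k/2)^d\le\rho_k/2 .
\]
Suppose that $|U_k|\ge N\rho_k$. Call a queue of $U_k$ \emph{raised} once it has received, during interval $k$, a customer whose service time exceeds $r$. Raised queues belong to $U_{k+1}$.

As long as fewer than $N\rho_k/2$ queues have been raised, customers whose service time exceeds $r$ and whose whole sample lies among the unraised queues of $U_k$ arrive at rate at least $\frac12N\lambda(\rho_k/2)^d$. Each of them raises a new queue. Conditionally on the past, $|U_{k+1}|$ therefore stochastically dominates the minimum of $N\rho_k/2$ and a Poisson variable with mean $2N\rho_{k+1}$. Hence $|U_{k+1}|\ge N\rho_{k+1}$, except with probability $e^{-N\rho_{k+1}/4}$.

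The recursion gives $\log(1/\rho_k)\le Cd^k$. Thus $\rho_k\ge N^{-1/2}$ for all $k\le k_1:=\lfloor\log\log N/\log d-C'\rfloor$, where $C'$ is a suitable constant. Except with probability $k_1e^{-\sqrt N/4}+Ce^{-cN}$, the set $U_{k_1}$ is therefore nonempty, and
\[
\max_jX_j(t_1)\ge\ell+k_1\ge X_\av(t_1)+\frac{\log\log N}{\log d}-C . \qedhere
\]
\end{proof}

\end{document}
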